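\documentclass[a4paper,11pt]{article}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\LP}{\mathsf{LP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Exact Integrality Gaps for Capacitated $k$-Center\\ with a Single Capacity Value}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard linear programming relaxation of capacitated $k$-center has a constant integrality gap on connected graphs. Cygan, Hajiaghayi and Khuller (FOCS '12) and An et al.\ (Math.\ Program.\ '15) confined this constant to short intervals for the main variants of the problem and left its value open. We determine it in three settings in which all positive capacities equal one number $L$.
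\begin{itemize}
\item Hard capacities in $\{0,L\}$: the gap is exactly $7$. The previous upper bound was $9$.
\item Uniform soft capacities: the gap is exactly $5$. The previous lower bound was $4$. Our bound holds even if the integral solution may open $(15/14-\varepsilon)k$ centers.
\item Hard capacities in $\{0,L\}$, after the stronger preprocessing of An et al.: the gap is exactly $6$. The previous lower bound was $5$.
\end{itemize}
Thus neither the factor $5$ of Khuller and Sussmann nor the factor $6$ of An et al.\ can be improved by a better rounding of the same relaxation. Our upper bound is a one-pass rounding along a breadth-first search tree. Both lower bounds come from an embedding of Hitting Set into capacitated $k$-center, applied to incidence graphs of complete hypergraphs.
\end{abstract}

\section{Introduction}

The approximability of $k$-center has been understood since the 1980s: a factor of $2$ is achievable, and no smaller factor is unless $\mathsf{P}=\mathsf{NP}$~\cite{G85,HS85}. Much less is known once a center may serve only a bounded number of points. The best approximation factors are then far from the hardness factors, and even the strength of the standard linear program has not been determined.

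\paragraph{Capacitated $k$-Center and its Relaxation.}
The input is a finite metric space, a capacity for each point, and an integer $k$. We open at most $k$ centers and assign every point to one of them, respecting the capacities and minimizing the largest assignment distance. Capacities are \emph{hard} if a point may be opened only once, and \emph{soft} if it may be opened several times. They are \emph{uniform} if they are all equal.

The problem was introduced by Bar-Ilan, Kortsarz and Peleg~\cite{BKP93}. For uniform capacities, Khuller and Sussmann~\cite{KS00} obtained the factors $6$ (hard) and $5$ (soft). Cygan, Hajiaghayi and Khuller~\cite{CHK12} gave the first constant factor for arbitrary hard capacities. They guess the optimal radius, join the points within that distance, and round the standard relaxation on each connected component. Without this splitting the integrality gap is unbounded, so the gap is always measured on connected graphs. They showed that it is $4$ or $5$ for uniform soft capacities, and at least $7$ for hard capacities, already when every capacity is $0$ or $L$.

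An, Bhaskara, Chekuri, Gupta, Madan and Svensson~\cite{ABCGMS15} proved an upper bound of $9$ for arbitrary hard capacities. They also studied the $\{0,L\}$ case, which contains both the instances of gap $7$ and the instances showing hardness of approximation below $3$. For this case they gave a $6$-approximation that first deletes every edge between two points of capacity zero. The deletion strengthens the lower bound on the optimum, so their result does not bound the gap of the original relaxation.

\paragraph{Technical Barriers.}
The rounding of~\cite{ABCGMS15} fixes a tree of clusters whose midpoints are at distance $3$ from their parents, and moves fractional openings between sibling clusters. Their rounding of trees is optimal. A better bound therefore needs to use the graph itself.

For lower bounds, a natural construction attaches many arms to a hub and gives each arm a demand slightly above a multiple of $L$. With soft capacities, one center at the hub absorbs all the excess as soon as it can reach the demand. One cannot simply lengthen the arms, since their inner vertices must also be served, and the openings spent on them supply spare capacity. This leads to the following question.
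\begin{center}
\textit{Where in the known intervals do the integrality gaps\\ of capacitated $k$-center lie?}
\end{center}

\subsection{Our Results}

We answer this question for the three classes in Table~\ref{table}. In one class the known lower bound is the true value, and in the other two the known upper bound is.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c|c||}
\hline
Capacities & Known lower bound & Known upper bound & This paper\\ \hline\hline
Hard, $\{0,L\}$ & 7 \cite{CHK12} & 9 \cite{ABCGMS15} & \textbf{7}\\ \hline
Soft, uniform & 4 \cite{CHK12} & 5 \cite{KS00,CHK12} & \textbf{5}\\ \hline
Hard, $\{0,L\}$, reduced & 5 \cite{CHK12} & 6 \cite{ABCGMS15} & \textbf{6}\\ \hline
\end{tabular}
\end{center}
\caption{Integrality gaps of the standard relaxation on connected graphs. An instance is \emph{reduced} if no edge joins two vertices of capacity zero.}\label{table}
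\end{table}

These results concern the relaxation and do not improve any approximation factor. We also do not settle the case of several distinct positive hard capacities, where the gap remains $7$, $8$ or $9$.

\subsubsection{Rounding for $\{0,L\}$ Capacities}

\begin{theorem}[Informal statement; see Theorem~\ref{thm:seven}]\label{thm:introupper}
For hard capacities in $\{0,L\}$, the integrality gap is exactly $7$.
\end{theorem}

In particular, an instance of gap $8$ or $9$ must use at least two distinct positive capacities.

We sketch the proof. Think of the fractional openings as mass, and of each opened center as a bin that holds one unit of it. We visit the vertices of a breadth-first search tree from the bottom up. The neighborhood of the grandparent of the current vertex $u$ has mass at least one and lies strictly closer to the root than $u$. If earlier bins hold some of that mass, then the mass of $u$ takes its place in those bins. Otherwise we open $u$ and fill its bin from that neighborhood. Mass is within distance $3$ of its bin until its vertex is visited, and within distance $6$ afterwards. A vertex is opened only on its own turn, so no vertex is opened twice.

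Rounding by moving openings over short distances, and relaying a remainder through a chain of open centers, are ideas from~\cite{KS00,CHK12,ABCGMS15}. The difference here is that we fix no clustering in advance, and one neighborhood may fill many bins in succession.

\subsubsection{Lower Bounds from Hitting Set}

\begin{theorem}[Informal statement of Theorems~\ref{thm:five} and~\ref{thm:six}]\label{thm:introlower}
The integrality gap is exactly $5$ for uniform soft capacities, and exactly $6$ for reduced instances with hard capacities in $\{0,L\}$.
\end{theorem}

We keep the familiar device of a demand slightly above a multiple of $L$ (cf.~\cite{CHK12}), but we replace the hub by the incidence graph of a set system. Each set gets an arm. Part of the demand of the arm lies so deep that two centers must be opened inside it. The excess then needs either a third center in the arm or a center close to an element of the set. An integral solution must therefore pay for a hitting set, while the relaxation pays only for a fractional one.

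\subsection{Organization of the Paper}
Section~\ref{sec:prelims} defines the relaxation and states the earlier bounds that we use. Section~\ref{sec:upper} proves Theorem~\ref{thm:introupper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:introlower}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
All graphs are finite, undirected and unweighted. We write $d(u,v)$ for the shortest-path distance and $N[v]$ for the closed neighborhood of $v$. For a set $T$ of vertices, $N[T]=\bigcup_{v\in T}N[v]$. A subscript indicates the graph when needed. For a vector $y$, we write $y(T)=\sum_{v\in T}y_v$. The family of all $m$-element subsets of $W$ is $\binom{W}{m}$.

\paragraph{Solutions and the Relaxation.}
An instance consists of a graph $G=(V,E)$, capacities $L(u)\in\mathbb{Z}_{\ge0}$, and an integer $k$. A \emph{solution of radius $r$} is a set $S$ of centers, together with an assignment of each vertex to a center within distance $r$, such that each $s\in S$ receives at most $L(s)$ vertices. With soft capacities $S$ is a multiset, and each copy counts as a separate center.

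The standard relaxation $\LP_k(G)$ has a variable $y_u$ for each $u\in V$, and a variable $x_{uv}$ for each $u\in V$ and $v\in N[u]$. Its constraints are
\begin{align*}
y(V)&=k,\\
\textstyle\sum_{u\in N[v]}x_{uv}&=1 &&\text{for all } v\in V,\\
\textstyle\sum_{v\in N[u]}x_{uv}&\le L(u)\,y_u &&\text{for all } u\in V,\\
0\le x_{uv}&\le y_u\le 1 &&\text{for all } u\in V,\ v\in N[u].
\end{align*}
For soft capacities the bound $y_u\le1$ may be dropped. The fractional solutions that we construct satisfy it anyway. Every feasible solution has
\begin{equation}\label{eq:dom}
y(N[v])\ \ge\ \sum_{u\in N[v]}x_{uv}\ =\ 1\qquad\text{for all } v\in V.
\end{equation}

\begin{definition}[Integrality gap]
The integrality gap of a class of instances is the least $r$ such that every instance in the class with $G$ connected and $\LP_k(G)$ feasible has a solution of radius $r$ with at most $k$ centers.
\end{definition}

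\paragraph{Known Bounds.}
Our new bounds are proved from scratch. We use the following results only to conclude that they are tight.

\begin{theorem}[{\cite[Theorems 7 and 8 of the arXiv version]{CHK12}}]\label{thm:chk}
The integrality gap is at least $7$ for hard capacities in $\{0,L\}$. It is at most $5$ for uniform soft capacities.
\end{theorem}

\begin{theorem}[\cite{ABCGMS15}]\label{thm:an}
The integrality gap is at most $6$ for reduced instances with hard capacities in $\{0,L\}$.
\end{theorem}

\section{Rounding for $\{0,L\}$ Capacities}\label{sec:upper}

We first prove a packing lemma that involves only the opening variables, and then derive the assignment from it.

\subsection{Packing the Fractional Openings}

\begin{lemma}\label{lem:pack}
Let $G=(V,E)$ be connected and let $F\subseteq V$. Let $y\in[0,1]^V$ satisfy~\eqref{eq:dom}, and suppose that $k=y(V)$ is an integer. Then one can find in polynomial time a set $S\subseteq F$ with $|S|\le k$ and a function $z:F\times S\to\R_{\ge0}$ such that
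\begin{enumerate}
\item[(a)] $\sum_{s\in S}z(u,s)=y_u$ for every $u\in F$;
\item[(b)] $\sum_{u\in F}z(u,s)\le1$ for every $s\in S$;
\item[(c)] $z(u,s)>0$ implies $d(u,s)\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a breadth-first search tree with an arbitrary root $o$. For a vertex $u$ of depth at least $2$, let $g(u)$ be its grandparent and let $R(u)=N[g(u)]$. Then
\begin{equation}\label{eq:front}
y(R(u))\ge1,\qquad\text{and every } w\in R(u) \text{ has } d(u,w)\le3 \text{ and } d(o,w)<d(o,u).
\end{equation}
The last inequality holds because $d(o,w)\le d(o,g(u))+1=d(o,u)-1$.

\paragraph{Algorithm.}
We maintain a set $S$, initially empty, and a function $z:V\times S\to\R_{\ge0}$. Vertices outside $F$ take part as well; their mass is used only to fill bins. The \emph{free mass} of a vertex $w$ is
\[
\varphi(w)=y_w-\sum_{s\in S}z(w,s).
\]
We visit the vertices of depth at least $2$ in order of non-increasing depth. At a vertex outside $F$ we do nothing. At a vertex $u\in F$ we perform two steps.
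\begin{enumerate}
\item \emph{Exchange.} While $\varphi(u)>0$ and $z(w,s)>0$ for some $w\in R(u)$ and $s\in S$, let $\delta=\min\{\varphi(u),z(w,s)\}$. Decrease $z(w,s)$ by $\delta$ and increase $z(u,s)$ by $\delta$.
\item \emph{Opening.} Let $p$ be the value of $\varphi(u)$ after the exchanges. If $p>0$, add $u$ to $S$, set $z(u,u)=p$, and choose values $z(w,u)\in[0,y_w]$ for $w\in R(u)$ with sum $1-p$. All other values $z(\cdot,u)$ are zero.
\end{enumerate}
The values in the opening step exist because $p\le y_u\le1$ and $y(R(u))\ge1$. Each exchange sets to zero either $\varphi(u)$ or one value $z(w,s)$ with $w\in R(u)$. Since $u\notin R(u)$, none of these quantities increases during the exchange step. So a visit performs at most $|V|^2+1$ exchanges.

\paragraph{Invariants.}
We claim that the following hold after every visit.
\begin{enumerate}
\item[(I1)] Every $s\in S$ is a visited vertex of $F$, and $\sum_{w\in V}z(w,s)=1$.
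\item[(I2)] $\varphi(w)\ge0$ for every $w\in V$, and $\varphi(w)=0$ for every visited $w\in F$.
\item[(I3)] If $z(w,s)>0$, then $d(w,s)\le6$. If in addition $w$ is unvisited, then $d(w,s)\le3$.
\end{enumerate}
They hold initially, and a visit to a vertex outside $F$ preserves them. Consider the visit to $u\in F$. By~\eqref{eq:front}, all vertices of $R(u)$ are unvisited. The visit changes $z(w,\cdot)$ only for $w\in R(u)\cup\{u\}$, so the free mass of previously visited vertices does not change.

An exchange preserves $\sum_w z(w,s)$, increases $\varphi(w)$, and keeps $\varphi(u)$ nonnegative. The only value that it increases is $z(u,s)$. Since $w$ is unvisited and $z(w,s)$ was positive, (I3) and~\eqref{eq:front} give
\[
d(u,s)\le d(u,w)+d(w,s)\le 3+3=6.
\]
This is all that (I3) requires of $u$, which is now visited.

If $p=0$, the visit is complete and the invariants hold. If $p>0$, the exchanges stopped because $z(w,s)=0$ for all $w\in R(u)$ and $s\in S$. Hence $\varphi(w)=y_w$ on $R(u)$, and the opening step keeps these free masses nonnegative. It also makes $\varphi(u)=0$. By (I1), $u$ was not yet in $S$. The new bin holds total mass $1$, all from vertices within distance $3$ of $u$. This proves the claim.

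\paragraph{Finishing up.}
After the last visit, the unvisited vertices are exactly those of $N[o]$. Let $F_0=F\cap N[o]$ and $\Phi=\sum_{w\in F_0}\varphi(w)$. By (I1) and (I2),
\[
\Phi\ \le\ \sum_{w\in V}\varphi(w)\ =\ k-|S|.
\]
The right side is an integer, so $\lceil\Phi\rceil\le k-|S|$. We also have $\lceil\Phi\rceil\le|F_0|$, because every free mass is at most $1$. By (I1), $F_0$ is disjoint from $S$.

Add any $\lceil\Phi\rceil$ vertices of $F_0$ to $S$, and distribute the free mass of $F_0$ among them so that each receives at most $1$. Any two vertices of $F_0$ are within distance $2$. Now $|S|\le k$ and no vertex of $F$ has free mass. The restriction of $z$ to $F\times S$ satisfies (a), (b) and (c).
\end{proof}

\subsection{From Packings to Assignments}

The next step is the standard passage from a transfer of openings to an assignment~\cite{CHK12,ABCGMS15}.

\begin{theorem}[Hard capacities in $\{0,L\}$]\label{thm:seven}
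Let $G$ be a connected graph with hard capacities in $\{0,L\}$. If $\LP_k(G)$ is feasible, then a solution of radius $7$ with at most $k$ centers can be found in polynomial time. Consequently, the integrality gap for this class is exactly $7$.
\end{theorem}

\begin{proof}
Let $(x,y)$ be feasible, and let $F=\{u: L(u)=L \text{ and } y_u>0\}$. The capacity constraints give $x_{uv}=0$ whenever $u\notin F$. Apply Lemma~\ref{lem:pack} to obtain $S$ and $z$. For $s\in S$ and $v\in V$, define
\[
x'_{sv}=\sum_{u\in F\cap N[v]}\frac{z(u,s)}{y_u}\,x_{uv}.
\]
By (a), $\sum_{s\in S}x'_{sv}=\sum_{u\in F\cap N[v]}x_{uv}=1$ for every $v$. By the capacity constraints and (b), every $s\in S$ satisfies
\[
\sum_{v\in V}x'_{sv}=\sum_{u\in F}\frac{z(u,s)}{y_u}\sum_{v\in N[u]}x_{uv}\ \le\ L\sum_{u\in F}z(u,s)\ \le\ L=L(s).
\]
By (c), $x'_{sv}>0$ implies $d(s,v)\le7$. So $x'$ is a fractional assignment of radius $7$ to the set $S$. The capacities are integers, and hence a maximum flow computation gives an integral assignment of radius $7$. The matching lower bound is in Theorem~\ref{thm:chk}.
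\end{proof}

\begin{remark}
Equality of the positive capacities is used only in the last display. With general capacities, a bin may receive mass from a vertex whose capacity is larger than its own.
\end{remark}

\section{Lower Bounds from Hitting Set}\label{sec:lower}

We first give a reduction that works for any set system, and then apply it twice.

\subsection{Embedding a Set System}

\begin{definition}[Base system]
A \emph{base system} is a triple $(H,\A,h)$, where $H$ is a graph on a vertex set $W$, $\A$ is a family of $n\ge1$ subsets of $W$, and $h\in[0,1]^W$. We require that
\begin{enumerate}
\item[(i)] $h(A)\ge1$ for every $A\in\A$, and $h(N_H[w])\ge1$ for every $w\in W$;
\item[(ii)] $h(W)$ is an integer, and $|W|\le5n$;
\item[(iii)] the union of $H$ and the incidence graph of $\A$ is connected.
\end{enumerate}
Let $\tau$ be the least size of a set $T\subseteq W$ that meets every $A\in\A$. Let $\tau_H$ be the least size of a set $T\subseteq W$ such that $N_H[T]$ meets every $A\in\A$.
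\end{definition}

\begin{lemma}\label{lem:embed}
Let $(H,\A,h)$ be a base system, and let $L=6n$ and $k=2n+h(W)+1$. There is a connected graph $G$ with two capacity functions: the uniform function $L$, and a function with values in $\{0,L\}$ under which the instance is reduced. They satisfy the following.
\begin{itemize}
\item \textbf{\emph{Completeness}}: $\LP_k(G)$ is feasible under both capacity functions.
\item \textbf{\emph{Soundness}}: Under the uniform function, every solution of radius $4$ has at least $2n+\tau$ centers. Under the reduced function, every solution of radius $5$ has at least $2n+\tau_H$ centers. Both bounds hold even with soft capacities.
\end{itemize}
\end{lemma}

\begin{proof}
We attach one arm to $H$ for each set of the family.

\paragraph{Construction.}
For $A\in\A$, the arm $D_A$ consists of six new vertices $a_A,v_A,b_A,s_A,c_A,c'_A$, a set $P_A$ of $L-2$ new vertices, and a set $Q_A$ of $L+3$ new vertices. Besides the edges of $H$, the graph $G$ has the following edges for each $A$:
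\begin{itemize}
\item an edge from $a_A$ to every element of $A$;
\item the path $a_A,v_A,b_A,s_A$ and the triangle $s_A,c_A,c'_A$;
\item an edge from $b_A$ to every vertex of $P_A$;
\item edges from both $c_A$ and $c'_A$ to every vertex of $Q_A$.
\end{itemize}
By (iii), $G$ is connected. The reduced capacity function gives capacity $0$ to the vertices $a_A$ and capacity $L$ to all others. No two vertices $a_A$ are adjacent, so the instance is indeed reduced.

\paragraph{Structural Observations.}
Every path that leaves $D_A$ passes through $a_A$. The vertices of $P_A$ are at distance $3$ from $a_A$, and those of $Q_A$ are at distance $5$. So for $u\notin D_A$, $p\in P_A$ and $q\in Q_A$,
\begin{equation}\label{eq:dist}
d(u,p)=d(u,a_A)+3,\qquad d(u,q)=d(u,a_A)+5\ge6.
\end{equation}
The neighbors of $a_A$ outside $D_A$ are the elements of $A$. A vertex outside $D_A$ within distance $2$ of $a_A$ either lies in $N_H[A]$ or equals $a_{A'}$ for some other set $A'$. Finally,
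\begin{equation}\label{eq:sizes}
|Q_A|>L,\qquad |P_A\cup Q_A|=2L+1.
\end{equation}

\paragraph{Completeness.}
Set $y_w=h_w$ for $w\in W$. In each arm, set $y_{b_A}=y_{c_A}=1$ and $y_{c'_A}=6/L=1/n$. All other opening variables are zero, including those of the vertices $a_A$. Then $y\le1$ and $y(V)=h(W)+2n+1=k$. We assign the vertices as follows.
\begin{itemize}
\item The $L$ vertices of $P_A\cup\{v_A,b_A\}$ are assigned entirely to $b_A$.
\item Each of the $L+6$ vertices of $Q_A\cup\{s_A,c_A,c'_A\}$ is assigned to $c_A$ to the extent $L/(L+6)$, and to $c'_A$ to the extent $6/(L+6)\le y_{c'_A}$. The load of $c_A$ is $L$, and the load of $c'_A$ is $6=L\,y_{c'_A}$.
\item The vertex $a_A$ is assigned to each $w\in A$ to the extent $h_w/h(A)$. A vertex $w'\in W$ is assigned to each $w\in N_H[w']$ to the extent $h_w/h(N_H[w'])$. By (i), these values are at most $y_w$. By (ii), the load of $w$ is at most $(n+|W|)h_w\le L\,y_w$.
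\end{itemize}
Every vertex is fully assigned within its closed neighborhood, and only vertices that have capacity $L$ under both functions receive load. So $\LP_k(G)$ is feasible under both.

\paragraph{Soundness.}
Consider a solution of radius $4$ under the uniform function, or of radius $5$ under the reduced function. We count centers with multiplicity. Let $T\subseteq W$ be the set of vertices of $W$ at which a center is open. Call a set $A\in\A$ \emph{missed} if $A\cap T=\emptyset$ in the first case, and if $A\cap N_H[T]=\emptyset$ in the second. Let $\mu$ be the number of missed sets.

By~\eqref{eq:dist}, the vertices of $Q_A$ are served by centers in $D_A$. By~\eqref{eq:sizes}, every arm therefore contains at least two centers.

We claim that the arm of a missed set $A$ contains at least three. Suppose that a center $u\notin D_A$ serves a vertex of $P_A$. In the first case,~\eqref{eq:dist} gives $d(u,a_A)\le1$, so $u\in A\cap T$. In the second case it gives $d(u,a_A)\le2$. Since $u$ has positive capacity, it is not of the form $a_{A'}$, so $u\in N_H[A]\cap T$. In both cases $A$ is not missed, a contradiction. Hence all $2L+1$ vertices of $P_A\cup Q_A$ are served from inside $D_A$, which proves the claim.

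The arms are disjoint from each other and from $W$. So the solution has at least $2n+\mu+|T|$ centers. Adding one element of each missed set to $T$ gives a set of size at most $|T|+\mu$ for which no set is missed. Thus $|T|+\mu\ge\tau$ in the first case, and $|T|+\mu\ge\tau_H$ in the second.
\end{proof}

\subsection{Uniform Soft Capacities}

\begin{theorem}[Uniform soft capacities]\label{thm:five}
For every integer $t\ge2$, there is a connected graph $G$ with uniform capacities such that $\LP_k(G)$ is feasible for $k=14t+1$, while every solution of radius $4$ with soft capacities has at least $15t$ centers. Consequently, the integrality gap for uniform soft capacities is exactly $5$.
\end{theorem}

\begin{proof}
Let $W$ be the disjoint union of sets $W_1,\dots,W_t$ of size $4$. Let $H$ be the complete graph on $W$, let $\A=\bigcup_{i=1}^t\binom{W_i}{2}$, and let $h_w=1/2$ for all $w$. This is a base system with $n=6t$ and $h(W)=2t$, so Lemma~\ref{lem:embed} gives $k=14t+1$.

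A set that meets every pair in $W_i$ contains at least three elements of $W_i$. Hence $\tau\ge3t$, and a solution of radius $4$ has at least $2n+\tau\ge15t>k$ centers. Distances are integers, so the gap is at least $5$. The matching upper bound is in Theorem~\ref{thm:chk}.
\end{proof}

Since $15t/(14t+1)$ tends to $15/14$, for every $\varepsilon>0$ the lower bound persists when the integral solution may open $(15/14-\varepsilon)k$ centers.

\subsection{Reduced Instances with $\{0,L\}$ Capacities}

The complete graph is of no use here, since it has $\tau_H=1$. We instead take a graph whose domination number exceeds its fractional domination number, together with a set system that forces almost every vertex to be dominated.

\begin{theorem}[Reduced instances]\label{thm:six}
For every integer $t\ge2$, there is a connected reduced instance with capacities in $\{0,L\}$ such that $\LP_k(G)$ is feasible, while every solution of radius $5$ has at least $k+2t-3$ centers, even with soft capacities. Consequently, the integrality gap for reduced instances with hard capacities in $\{0,L\}$ is exactly $6$.
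\end{theorem}

\begin{proof}
Let $H$ be the disjoint union of $3t$ cycles of length $4$, so that $|W|=12t$. Let $\A=\binom{W}{3}$, and let $h_w=1/3$ for all $w$. Every set of $\A$ and every closed neighborhood of $H$ has three elements, which gives (i). We have $h(W)=4t$ and $n=\binom{12t}{3}\ge|W|$, which gives (ii). The incidence graph of $\A$ is connected, which gives (iii). So Lemma~\ref{lem:embed} applies with $k=2n+4t+1$.

Let $T\subseteq W$ be such that $N_H[T]$ meets every triple. Then at most two vertices lie outside $N_H[T]$. A $4$-cycle with no vertex of $T$ has four such vertices, and a $4$-cycle with one vertex of $T$ has one. Thus a cycle with $j$ vertices of $T$ has at least $2-j$ vertices outside $N_H[T]$. Summing over the $3t$ cycles gives $6t-|T|\le2$, and so $\tau_H\ge6t-2$.

A solution of radius $5$ therefore has at least $2n+6t-2=k+2t-3>k$ centers. The matching upper bound is Theorem~\ref{thm:an}.
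\end{proof}

\section{Open Problems}\label{sec:open}

The main remaining question is the general form of the one raised in~\cite{ABCGMS15}. We do not know the answer even for two distinct positive capacities.

\begin{open}
Is the integrality gap for arbitrary hard capacities equal to $7$?
\end{open}

Theorem~\ref{thm:five} shows that a factor below $5$ for uniform soft capacities needs a stronger lower bound on the optimum. One candidate is the family of valid inequalities $y(N[U])\ge\lceil|U|/L\rceil$ for $U\subseteq V$. Our fractional solutions violate them for $U=P_A\cup Q_A$.

\begin{open}
What is the integrality gap for uniform soft capacities once these inequalities are added? Do they lead to an approximation factor below $5$?
\end{open}

\end{document}
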